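# The complete Γ-expansion of a Lennard-Jones chain with point defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hudson computed the first-order Γ-limit of a loaded periodic chain with one impurity, second-neighbour interactions and confined potentials. We obtain the expansion to every order, for finitely many impurities and interactions of infinite range. The result applies to global minimisers of the untruncated Lennard-Jones chain in compression. The second-order term is explicit and holds under Hudson's original hypotheses. The higher terms require nondegenerate defect cores, and they can contain logarithms when the range is infinite.

## 1. Introduction

Let $m_\varepsilon$ be the minimal energy per atom of a chain of $1/\varepsilon$ atoms.

**Previous results.** Hudson [1] obtained an expansion $m_\varepsilon=c_0+c_1\varepsilon+o(\varepsilon)$, in the sense of Γ-convergence, for a chain with one impurity and dead loads. His nearest-neighbour potentials are uniformly convex, his second-neighbour potentials are concave, and there are no other interactions.

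For chains without impurities, first-order boundary-layer energies were found by Braides–Cicalese [2] and Scardia–Schlömerkemper–Zanini [3] for second neighbours, and by Schäffner–Schlömerkemper [4] for finite range. Jansen–König–Schmidt–Theil [5] obtained the first-order term for infinite-range Lennard-Jones interactions under a small constant pressure. Hall–Hudson–van Meurs [6] obtained it for infinite-range repulsive interactions, and derived further corrections to the positions by formal matched asymptotics. For nonconvex chains with body forces, Carioni–Fischer–Schlömerkemper [7] proved first-order compactness.

Higher-order results exist for related questions: the far field of a defect in an infinite lattice [8], continuum models of defect-free chains [9], and long-range sums at a prescribed smooth deformation [10]. I know of no rigorous expansion of $m_\varepsilon$ beyond first order for the models of [1–7].

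**What is new.**

1. Theorem 1 gives the second-order Γ-limit explicitly. It allows several defects, infinite range, $C^2$ data, and cores that are degenerate or not unique.
2. Theorem 2 gives the Γ-expansion to all orders. Examples in Section 9 show that neither its logarithms nor its nondegeneracy hypothesis can be removed.
3. Theorem 3 verifies the hypotheses for Hudson's model and for the true Lennard-Jones chain. It also identifies a first-order term that is missing from the arXiv version of [1] when the load has nonzero mean.

The main tool is a discrete version of the calculus of polyhomogeneous functions of Brüning–Seeley and Melrose [11, 12]. Everything needed from it is proved here.

## 2. Setting and results

Fix an integer $q\ge1$ and $L>0$. Put $n=qN$ and $\varepsilon=1/n$, where $N\to\infty$. Atoms are labelled by integers. The atoms $zN$, $z\in\mathbb Z$, are *marked*. The species of a marked atom depends only on $z$ mod $q$, and may be the host species. All other atoms are hosts. Thus any finite set of rational defect positions is allowed.

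A *bond* is a pair $a<b$. Its range is always written $j=b-a$, and it *covers* the sites $i$ with $a\le i<b$. Its potential $\phi_{ab}$ depends only on $j$ and the two species, and equals $\phi_j$ for two hosts. For a sequence $v$, put $v_{ab}=j^{-1}\sum_{a\le i<b}v_i$.

Let $y$ be continuous on $[0,1]$, with $y(0)=0$, $y(1)=L$, and slope $v_i>0$ on $(\varepsilon i,\varepsilon(i+1))$. Extend $v$ with period $n$, and call such $v$ *admissible*. The energy is
$$\mathcal F^\varepsilon(y)=\varepsilon U(v)+\varepsilon\sum_{a=0}^{n-1}f(\varepsilon a)\big(y(\varepsilon a)-L\varepsilon a\big),\qquad U(v)=\sum_{a=0}^{n-1}\sum_{b>a}\phi_{ab}(v_{ab}).$$
For other $y$ put $\mathcal F^\varepsilon=+\infty$. Let $m_\varepsilon=\inf\mathcal F^\varepsilon$. Hudson's model is the case $q=2$, with the impurity at $z=1$ and $\phi_{ab}=0$ for $j\ge3$.

Sums and norms of periodic quantities are taken over one period. Put $W=\sum_j\phi_j$. We assume:

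**(H1)** $f\in C^2[0,1]$. For some $p>3$ and every compact $I\subset(0,\infty)$, $\|\phi_{ab}\|_{C^2(I)}\le C_Ij^{-p}$.

**(H2)** There is a positive $F\in C^1[0,1]$ with $\int_0^1F=L$ such that $s=W'(F)$ satisfies $s'=f$. On the range of $F$, $W''>0$ and $\phi_j''\le0$ for $j\ge2$.

For $0\le i<n$ put $x_i=\varepsilon(i+\frac12)$, $F_i=F(x_i)$ and $s_i=s(x_i)$, extended periodically. Define
$$B(t,t')=W(t')-W(t)-W'(t)(t'-t),\qquad J_{ab}(v)=\phi_{ab}(v_{ab})-\frac1j\sum_{a\le i<b}\phi_j(v_i),$$
$$\mathcal H(v)=U(v)-\sum_i\big[W(F_i)+s_i(v_i-F_i)\big]=\sum_iB(F_i,v_i)+\sum_a\sum_{b>a}J_{ab}(v).$$

**(H3)** For each $M$ there is $C_M$, independent of $N$, such that every positive $n$-periodic $v$ with $\mathcal H(v)\le M$ satisfies $\sum_i\log^2(v_i/F_i)\le C_M$.

**Cell problems.** Let $0\le z<q$, and extend $F,s,f$ with period one. Let $F_i^z,s_i^z,f_i^z$ be their limits at $z/q$, from the right if $i\ge0$ and from the left if $i<0$. Consider the infinite chain whose atom $0$ has the species of $zN$ and whose other atoms are hosts. For $r\in\ell^2(\mathbb Z)$ with $F^z+r>0$, define on this chain
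$$\mathcal E_z(r)=\sum_{i\in\mathbb Z}B(F_i^z,F_i^z+r_i)+\sum_{a<b}J_{ab}(F^z+r).$$
Let $\mathcal M$ be the set of tuples $\mathbf r=(r^z)_z$ in which each $r^z$ minimises $\mathcal E_z$. Put
$$Q(\mathbf r)=\sum_{z,i}r_i^z,\qquad P(\mathbf r)=\sum_{z,i}(i+\tfrac12)f_i^zr_i^z,\qquad\kappa=\int_0^1\frac{dx}{W''(F)},\qquad\bar y(x)=\int_0^xF.$$

**Theorem 1.** *Assume (H1)–(H3). Then $\mathcal M\ne\emptyset$, the series $P$ and $Q$ converge on $\mathcal M$, and*
$$m_\varepsilon=c_0+c_1\varepsilon+c_2\varepsilon^2+o(\varepsilon^2),$$
*where $c_0=\int_0^1[W(F)+f(\bar y-Lx)]\,dx$, $c_1=\sum_z\min\mathcal E_z$, and*
$$c_2=-\frac1{24}\int_0^1\sum_{j\ge1}j^2\phi_j''(F)\,F'^2\,dx+\frac1{12}\Big[f\,(F-L)\Big]_0^1+\min_{\mathbf r\in\mathcal M}\Big(\frac{Q(\mathbf r)^2}{2\kappa}-P(\mathbf r)\Big).$$

So defects decouple at first order, as suggested in [1]. At second order they interact through their total excess length $Q$.

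For the higher orders we add two hypotheses.

**(H4)** $f$ is smooth, and $\phi_{ab}(t)=j^{-4}\Phi(1/j,t)$, where $\Phi\in C^\infty([0,1]\times(0,\infty))$ depends only on the two species.

**(H5)** At each minimiser of each $\mathcal E_z$, the Hessian is coercive on $\ell^2$.

Smooth potentials of finite range have the form required in (H4).

**Theorem 2.** *Assume (H1)–(H5). There are polynomials $\Pi_3,\Pi_4,\dots$ such that, for every $K\ge3$,*
$$m_\varepsilon=c_0+c_1\varepsilon+c_2\varepsilon^2+\sum_{k=3}^K\varepsilon^k\,\Pi_k(\log\varepsilon)+o(\varepsilon^K).$$
*If the range is finite, every $\Pi_k$ is constant.*

**Both expansions are Γ-expansions.** List the scales $\varepsilon^k|\log\varepsilon|^m$ in decreasing order as $\delta_0=1$, $\delta_1=\varepsilon$, $\delta_2=\varepsilon^2,\dots$, with coefficients $c_\nu$. For $\nu\ge1$, the functional $(\mathcal F^\varepsilon-\sum_{\mu<\nu}c_\mu\delta_\mu)/\delta_\nu$ Γ-converges in $L^2$ to $c_\nu$ at $\bar y$ and to $+\infty$ elsewhere.

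**Theorem 3.**

*(a) Hudson's assumptions imply (H1)–(H3). In his model $\mathcal E_1$ is his cell functional $\tilde E_\infty$. The pinned atom contributes $\min\mathcal E_0$, which vanishes if $\int f=0$. It is positive if $\int f\ne0$ and $\phi_2$ is strictly concave.*

*(b) Let $\phi_{ab}(t)=A(jt)^{-12}-2A'(jt)^{-6}$ for all $j\ge1$. Here $A,A'>0$ depend on the species, and $A=A'=1$ for two hosts. Let $t_0=(\zeta(12)/\zeta(6))^{1/6}$ be the stress-free spacing. Suppose that $f\in C^2$, and that $(W'(F))'=f$, $\int F=L$ has a solution with values in $[\frac34,t_0)$. Then (H1)–(H3) hold. If $f$ is smooth and all $A,A'$ lie in $[\frac45,\frac54]$, then (H4) and (H5) also hold.*

We do not treat fracture, and we do not determine which $\Pi_k$ are nonconstant in case (b).

## 3. A priori estimates

Write $\langle i\rangle=1+|i|$, $d_i=1+\operatorname{dist}(i,N\mathbb Z)$, $\theta_i=1/W''(F_i)$ and $\theta_i^z=1/W''(F_i^z)$. Constants may depend on a compact subset of $(0,\infty)$ containing the strains, but not on $N$.

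### The load

For $0\le i<n$ let $s_i^\varepsilon=s(x_0)+\varepsilon\sum_{a=1}^if(\varepsilon a)$. The midpoint rule gives
$$s_i^\varepsilon=s_i-\tfrac{\varepsilon^2}{24}\big(f'(x_i)-f'(0)\big)+o(\varepsilon^2).$$
Put $G=W(F)-s(F-L)$, so that $\int G=c_0$ and $G'=-f(F-L)$. For admissible $v$, summation by parts gives
$$\mathcal F^\varepsilon=\varepsilon U(v)-\varepsilon\sum s_i^\varepsilon(v_i-L)=\varepsilon\mathcal H(v)+\varepsilon\sum G(x_i)-\varepsilon\sum(s_i^\varepsilon-s_i)(v_i-L).$$
Since $\varepsilon\sum|v_i|=L$, we have, uniformly in admissible $v$,
$$\mathcal F^\varepsilon=c_0+\varepsilon\mathcal H(v)+O(\varepsilon^2).\tag{1}$$
If also $\|v-F\|_2=O(1)$, apply the midpoint rule to $G$, integrate $f'(F-L)$ by parts, and use $f=W''(F)F'$. This gives
$$\mathcal F^\varepsilon=c_0+\varepsilon\mathcal H(v)+\varepsilon^2\Big(\tfrac1{12}[f(F-L)]_0^1-\tfrac1{24}\int W''(F)F'^2\Big)+o(\varepsilon^2).\tag{2}$$

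### Derivatives

The gradient and Hessian of $U$ are
$$T_i(v)=\sum_{a\le i<b}j^{-1}\phi_{ab}'(v_{ab}),\qquad\mathcal L(v)_{il}=\sum_{a\le i,l<b}j^{-2}\phi_{ab}''(v_{ab})=O(\langle i-l\rangle^{-p}).$$
These sums run over all bonds in $\mathbb Z$. We write $T^z,\mathcal L^z$ for the same expressions on the cell chain.

For host bonds, $|J_{ab}(v)|\le Cj^{-p}\operatorname{Var}_{ab}v$, where $\operatorname{Var}_{ab}$ is the variance over the covered sites. Only $O(j)$ bonds of range $j$ contain a given atom. Hence $\mathcal H(F)=O(1)$, and $\mathcal E_z$ is well defined and continuous. Its gradient is $T^z(F^z+r)-s^z$, which is locally Lipschitz in $\ell^2$. Separating the bonds that reach a marked atom also gives
$$T_i(F)-s_i^\varepsilon=O(d_i^{1-p}+\varepsilon),\qquad T_i^z(F^z)-s_i^z=O(\langle i\rangle^{1-p}).\tag{3}$$

Suppose $v_i-F_i\to0$ as $d_i\to\infty$, uniformly in $N$. By (H1) and the signs in (H2), in the same limit
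$$\sum_l\mathcal L(v)_{il}=W''(F_i)+o(1),\qquad\mathcal L(v)_{ii}-\sum_{l\ne i}|\mathcal L(v)_{il}|=W''(F_i)+o(1).\tag{4}$$
The same holds on the cell chain, with $\langle i\rangle$ in place of $d_i$.

**Lemma 4.** *Let $M$ be a matrix with bounded diagonal such that $M_{ii}-\sum_{l\ne i}|M_{il}|\ge2c>0$ for $i\in\Omega$. Let $u$ be bounded.*

*(a) Let $\omega>0$ satisfy $\sum_l|M_{il}|(\omega_l/\omega_i-1)_+\le c$ on $\Omega$. If $|Mu|\le C\omega$ on $\Omega$ and $|u|\le C\omega$ off $\Omega$, then $|u|\le\max(C,C/c)\,\omega$.*

*(b) Suppose $|M_{il}|\le C\langle i-l\rangle^{-p}$, $\Omega=\{d_i\ge R_0\}$, $0<\beta<p-1$ and $\eta\ge0$. If $|u|\le C$ and $|Mu|\le C(d^{-\beta}+\eta)$, then $|u|\le C'(d^{-\beta}+\eta)$, with $C'$ independent of $\eta$ and $N$. The same holds with $\langle i\rangle$ in place of $d_i$.*

*Proof.* (a) The hypotheses persist when a positive constant is added to $\omega$. So we may assume $\Lambda=\sup|u|/\omega<\infty$. For $i\in\Omega$,
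$$M_{ii}|u_i|\le\big(C+\Lambda(M_{ii}-c)\big)\omega_i.$$
If $\Lambda>\max(C,C/c)$, this contradicts the definition of $\Lambda$.

(b) Take $\omega_i=(D+d_i)^{-\beta}+\eta$. Then $\omega_l/\omega_i\le(1+|i-l|/D)^\beta$. By dominated convergence, (a) applies for a large fixed $D$. ∎

**Proposition 5.** *Let $1<\beta<p-1$. Every cell minimiser is $O(\langle i\rangle^{-\beta})$. For large $N$, minimisers $v$ of $\mathcal F^\varepsilon$ exist, take values in a fixed compact subset of $(0,\infty)$, and satisfy*
$$T(v)=s^\varepsilon+\lambda,\qquad|\lambda|\le C\varepsilon,\qquad|v_i-F_i|\le C(d_i^{-\beta}+\varepsilon)\tag{5}$$
*with $\lambda\in\mathbb R$. Every sequence of minimisers has a subsequence along which $(v-F)_{zN+i}\to r_i^z$ for all $z,i$, with $\mathbf r\in\mathcal M$.*

*Proof.* For a cell minimiser $r$, apply Lemma 4(b) to $\int_0^1\mathcal L^z(F^z+\vartheta r)\,d\vartheta$, using (3) and (4).

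The admissible state $F+\text{const}$ has $\mathcal H=O(1)$. By (1) and (H3), minimisers exist, their values lie in a fixed compact set, and $\|v-F\|_2\le C$. The equation in (5) is the Lagrange multiplier rule.

*Local limits.* Take sites $i_N$ such that either $i_N=zN$, or $d_{i_N}\to\infty$ and $F_{i_N}\to t$. In the first case let $\mathcal E=\mathcal E_z$. In the second let $\mathcal E=\mathcal E^t$, the cell functional with hosts only and constant background $t$. Suppose $(v-F)_{i_N+i}\to r_i$ for each $i$, with $r\in\ell^2$. For a finitely supported perturbation $\xi$ preserving positivity, inserted periodically at $i_N$,
$$\mathcal H(v+\xi)-\mathcal H(v)\to\mathcal E(r+\xi)-\mathcal E(r).\tag{6}$$
This follows by integrating the gradient and using dominated convergence. It does not require $v$ to be a minimiser.

If $v$ is a minimiser and $\sum\xi_i=0$, the limit is nonnegative. As noted in [1], finitely supported sequences of sum zero are dense in $\ell^2$. Hence $r$ minimises $\mathcal E$. This proves the last assertion.

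*The second case forces $r=0$.* Suppose $r\ne0$ and $\mathcal E^t(r)\le0$. Given $k$, choose a finitely supported $r'$ with $\mathcal E^t(r')\le1/k$ and $\|r'-r\|_2\le\frac12\|r\|_2$. Add $k$ copies of $r'$ to $F$, at sites where $F_i\to t$ and whose distances from each other and from $N\mathbb Z$ diverge. By (6), the result has $\mathcal H\le\mathcal H(F)+1+o(1)$. Its squared distance from $F$ is at least $k\|r\|_2^2/4$. For large $k$ this contradicts (H3).

Consequently $v_i-F_i\to0$ as $d_i\to\infty$, uniformly over minimisers.

*Decay.* Now (4) applies to $M=\int_0^1\mathcal L(F+\vartheta(v-F))\,d\vartheta$. By (3), $M(v-F)=\lambda+O(d^{1-p}+\varepsilon)$. Lemma 4 gives
$$|v_i-F_i|\le C(d_i^{-\beta}+\varepsilon+|\lambda|).$$
Test the equation with $\theta$. The matrix $M$ is symmetric, $(M\theta)_i\to1$ as $d_i\to\infty$, and $\sum(v_i-F_i)=o(1)$. Hence $\lambda\sum\theta_i=O(1)+o(n)|\lambda|$, so $\lambda=O(\varepsilon)$. ∎

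The Γ-convergence statements now follow from the expansions of $m_\varepsilon$. If one of the rescaled functionals is bounded above along $y^\varepsilon$, then (1) and (H3) give $y^\varepsilon\to\bar y$ in $H^1$. The inequality $\mathcal F^\varepsilon\ge m_\varepsilon$ gives the lower bound at $\bar y$, and minimisers form a recovery sequence.

## 4. Proof of Theorem 1

Fix $2<\beta<\min(3,p-1)$. By Proposition 5, $\mathcal M\neq\emptyset$ and the series $P,Q$ converge on $\mathcal M$. Let $R=\lfloor n^\gamma\rfloor$ with $1/(2\beta-1)<\gamma<1/3$. Then
$$R^{1-2\beta}+\varepsilon^2R^3=o(\varepsilon).\tag{7}$$
Call $\{zN+i:|i|\le R\}$ a *core*, and $\{zN+i:|i|\le2R\}$ a *flat zone*. Define $\tilde F$ by $\tilde F_{zN+i}=F_i^z$ on the flat zones, $\tilde F=F$ at distance at least $3R$ from $N\mathbb Z$, and linear interpolation in between.

Consider states $\tilde v=\tilde F+\rho+\varepsilon\xi$ with values in a fixed compact subset of $(0,\infty)$, where:

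- $\rho$ is supported in the cores, and its pieces $\rho_i^z=\rho_{zN+i}$, $|i|\le R$, extended by zero, are $O(\langle i\rangle^{-\beta})$;
- $\xi$ is bounded and vanishes on the flat zones.

Put $g_*=-\frac1{24}\int\sum_j(j^2-1)\phi_j''(F)F'^2$. We claim that
$$\mathcal H(\tilde v)\ge\sum_z\mathcal E_z(\rho^z)+\varepsilon\Big(g_*-P(\rho)+\frac\varepsilon2\sum_iW''(F_i)\xi_i^2\Big)+o(\varepsilon),\tag{8}$$
with equality if $\xi$ is a constant multiple of $\theta$ outside the flat zones.

*Site terms.* On a core,
$$B(F_{zN+i},F_i^z+\rho_i^z)=B(F_i^z,F_i^z+\rho_i^z)-\varepsilon(i+\tfrac12)f_i^z\rho_i^z+O(\varepsilon^2R^2).$$
Every other site within $3R$ of $N\mathbb Z$ contributes $O(\varepsilon^2R^2)$. Each remaining site contributes $\frac12\varepsilon^2W''(F_i)\xi_i^2+o(\varepsilon^2)$. By (7), the errors sum to $o(\varepsilon)$.

*Bonds covering a core site.* Only these bonds contribute to $\mathcal E_z(\rho^z)$. If $j\le R$, they contribute equally to both sides of (8). For each $j>R$ there are $O(j)$ of them, each with discrepancy $O(j^{-p}\varepsilon j)$. For $j\le N/2$ this holds because the strains differ by $O(\varepsilon j)$. For $j>N/2$ it holds because each term is $O(j^{-p})$. The total discrepancy is $O(\varepsilon R^{3-p})=o(\varepsilon)$.

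*Other bonds.* These satisfy $|J_{ab}(\tilde v)|\le C\varepsilon^2j^{2-p}$. By dominated convergence we may treat each $j$ separately and ignore $O(R)$ values of $a$. For the remaining values, Taylor's theorem gives
$$J_{ab}(\tilde v)=-\frac{\varepsilon^2}2\phi_j''(F_a)\Big(\frac{j^2-1}{12}F'(x_a)^2+\frac2jF'(x_a)\sum_{k=0}^{j-1}\big(k-\tfrac{j-1}2\big)\xi_{a+k}+\operatorname{Var}_{ab}\xi\Big)+o(\varepsilon^2).$$
The first term produces $\varepsilon g_*$. The second sums to $o(\varepsilon)$: collect the coefficient of each $\xi_i$, and use continuity and $\sum_k(k-\frac{j-1}2)=0$. The third contributes a nonnegative amount by (H2), and it is negligible when $\xi$ is a multiple of $\theta$. This proves (8).

Note also that $\sum\tilde F_i=nL+o(1)$.

**Upper bound.** Given $\mathbf r\in\mathcal M$, let $\rho^z$ be the truncation of $r^z$. Since $r^z$ is critical, $\mathcal E_z(\rho^z)=\min\mathcal E_z+O(R^{1-2\beta})$. Take $\xi=\mu\theta$ outside the flat zones, with $\mu$ chosen to make $\tilde v$ admissible. Then $\mu\to-Q(\mathbf r)/\kappa$, and
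$$\mathcal H(\tilde v)=c_1+\varepsilon\Big(g_*+\frac{Q(\mathbf r)^2}{2\kappa}-P(\mathbf r)\Big)+o(\varepsilon).\tag{9}$$

**Lower bound.** Take any subsequence of minimisers $v$ with a limit $\mathbf r\in\mathcal M$. Put $\rho=v-F$ on the cores. Outside the flat zones, let $\varepsilon\xi_i$ be the point of $[-C\varepsilon,C\varepsilon]$ nearest to $v_i-F_i$, with $C$ as in (5). By (5) and (7),
$$\|\tilde v-v\|_2^2=o(\varepsilon),\qquad\|\tilde v-v\|_1=o(1),\qquad\|T(v)-s\|_2=O(\varepsilon^{1/2}).$$
Hence $\mathcal H(v)=\mathcal H(\tilde v)+o(\varepsilon)$. Moreover $P(\rho)\to P(\mathbf r)$ and $\varepsilon\sum\xi_i\to-Q(\mathbf r)$. The Cauchy–Schwarz inequality gives
$$\varepsilon\sum W''(F_i)\xi_i^2\ge Q(\mathbf r)^2/\kappa+o(1).$$
By (8), $\mathcal H(v)$ is at least the right side of (9).

Comparing the two bounds through (2), every such limit $\mathbf r$ minimises $Q^2/(2\kappa)-P$ on $\mathcal M$. Substituting in (2) gives the formula for $c_2$. ∎

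## 5. A discrete polyhomogeneous calculus

In Sections 5–7 we assume (H4) and take $p=4$. We cut $\Phi$ off outside a compact interval containing all relevant strains, so that it is smooth and compactly supported for $t\in\mathbb R$. The notation $\tilde O(\cdot)$ allows a fixed power of $\log N$.

### Three classes

Let $t=(t_1,\dots,t_d)$ be bounded positive variables, possibly restricted to a discrete set. A quantity $u$ is:

- *tame* in $t$ if, for every $K$, $u=G(\tau)$, where $\tau$ is a finite list of functions $t_k\log^mt_k$ with $m\ge0$, and $G$ is a $C^K$ function on Euclidean space;
- *log-smooth* in $t$ if, for every $K$, it is a polynomial in the $\log t_k$ whose coefficients are $C^K$ in $t$ up to the faces $t_k=0$;
- *moderate* in $t$ if it is a tame quantity divided by a monomial in $t$.

Smooth functions of tame quantities are tame, and moderate quantities form an algebra. Log-smooth quantities are moderate: multiply by $t_1\cdots t_d$. All three classes are preserved by substitutions in which each $t_k$ is a monomial in new variables times a smooth positive function of them.

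Tame quantities are log-smooth. To see this, choose $G$ with many derivatives. Taylor-expand it at $0$ to order $K$ in the entries of $\tau$ belonging to $t_1$, then in those belonging to $t_2$, and so on. Each resulting term is a monomial in the entries belonging to some of the variables, times a remainder depending only on the other variables. The derivative $\partial^\nu$ of that remainder is $O(\prod t_k^{K+1/2-\nu_k})$ for $|\nu|\le K$, the product being over those other variables. So the remainder is $C^K$ up to the boundary.

**Lemma 6 (summation).** *Let $u$ be moderate in $(1/m,\delta m,y)$, where $\delta$ and the variables $y$ do not depend on $m\in\mathbb N$.*

*(a) If $\chi\in C_c^\infty[0,\infty)$, then $\sum_{m\ge1}\chi(\delta m)u$ is moderate in $(\delta,y)$.*

*(b) If $1/\delta\in\mathbb N$, then $\sum_{m=1}^{1/\delta}u$ is moderate in $(\delta,y)$.*

*Proof.* (a) We use the Mellin method for harmonic sums [13]. Since $(1/m)(\delta m)=\delta$, multiplication by a fixed monomial in $(\delta,y)$ turns $u$ into $m^{-1}$ times a tame quantity. We show that the sum is then log-smooth. Fix $K$. It suffices to treat
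$$\sum_mm^{-1}(\log m)^c\,G(1/m,\delta m,y),$$
where $G$ has as many derivatives as we wish and has compact support in its second variable. Write
$$G(t,\sigma,y)=\sum_{l\le K}t^lG_l(\sigma,y)+t^{K+1}\tilde G(t,\sigma,y).$$
The last term gives a $C^K$ function of $(\delta,y)$, by termwise differentiation. By Mellin inversion, the term with index $l$ gives
$$\frac{(-1)^c}{2\pi\mathrm i}\int_{\operatorname{Re}w=1}\zeta^{(c)}(w+l+1)\,\hat G_l(w,y)\,\delta^{-w}\,dw,\qquad\hat G_l=\int_0^\infty G_l\,\sigma^{w-1}d\sigma.$$
Integration by parts continues $\hat G_l$ to $\operatorname{Re}w>-K-1$, with simple poles at $0,\dots,-K$. It also gives any prescribed polynomial decay on vertical lines, for $\hat G_l$ and its first $K$ derivatives in $y$. In this strip $\zeta^{(c)}$ grows polynomially, with an exponent independent of $c$.

Move the contour to $\operatorname{Re}w=-K-\frac12$. The residues are polynomials in $\delta$ and $\log\delta$ with $C^K$ coefficients in $y$. The remaining integral is $C^K$ in $(\delta,y)$.

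(b) Split the sum smoothly into the ranges $\delta m\le\frac23$ and $\delta m\ge\frac13$. In the second put $m'=1/\delta-m$. For $m'\ge1$ we have $\delta m=1-\delta m'$ and $1/m=(1/m')(\delta m')/(1-\delta m')$. So (a) applies to both parts. The single term $m'=0$ is moderate. ∎

### Families

A *family* is an $n$-periodic sequence $g$, given for all large $N$. It is tame, log-smooth or moderate if, for each $z$, $g_{zN}$ has that property in $1/N$, and $g_{zN\pm\alpha}$ has it in
$$h=1/\alpha,\qquad x=\alpha/N\qquad(1\le\alpha\le\tfrac23N).$$
Note that $hx=1/N$. The number $\frac23$ can be replaced by any number in $(\frac12,1)$: use a partition of unity in $x$ and the identity $1/(N-\alpha)=hx/(1-x)$. Scalars depending on $N$ are treated as functions of $1/N$. Let $\mathcal A$ denote the log-smooth class.

By Lemma 6, the partial sums $\sum_{m=1}^\alpha g_{zN\pm m}$ of a moderate family are moderate in $(h,x)$. Its sums between consecutive marked atoms are moderate scalars.

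**Lemma 7 (size determines order).** *Let $g$ be a moderate family, scalar, or quantity in $(h,x)$. If $g=o(\varepsilon^{k-1})$ uniformly, with $k\in\mathbb Z$, then $g\in\varepsilon^k\mathcal A$. If $g$ is bounded, it is tame.*

*Proof.* For scalars this is Taylor's theorem. In general $g\in\varepsilon^{-M}\mathcal A$ for some $M$. For the first assertion it therefore suffices to show that $g\in\mathcal A$ and $g=o(1)$ imply $g\in\varepsilon\mathcal A$. Write
$$g=\sum_{\mu,\nu}G_{\mu\nu}(h,x)\log^\mu h\,\log^\nu x.$$
Take $\alpha=\lfloor xN\rfloor$ with $x>0$ fixed, and let $N\to\infty$. This gives $\sum_\nu G_{\mu\nu}(0,x)\log^\nu x=0$ for each $\mu$. So we may subtract $G_{\mu\nu}(0,x)$ from each coefficient without changing $g$.

Next fix $\alpha$ and let $N\to\infty$. For the new coefficients, $\sum_\mu G_{\mu\nu}(h,0)\log^\mu h=0$ for each $\nu$ and each $h=1/\alpha$. So we may also subtract $G_{\mu\nu}(h,0)$. The coefficients now vanish on both axes. They are divisible by $hx$, with a loss of two derivatives.

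If $g$ is bounded, then $g\in\mathcal A$ by the first assertion. The first subtraction is still allowed for $\mu\ge1$, and the second for $\nu\ge1$. Afterwards each positive power of $\log h$ carries a factor $h$, and each positive power of $\log x$ carries a factor $x$. Thus $g$ is tame. ∎

In particular, the families $F$, $\theta$ and $s^\varepsilon$ are tame.

**Proposition 8.** *Let $v$ be a tame family, possibly vector-valued. Let $\Phi$ be any smooth compactly supported function, which may depend on the species of $a$ and $b$. Then the family*
$$S_i=\sum_{a\le i<b}j^{-5}\Phi(1/j,v_{ab})$$
*is tame.*

*Proof.* Let $Y_0=0$ and $Y_{a+1}-Y_a=v_a$. Writing $j=|b-a|$, consider
$$Z_a^\pm=\sum_{\pm(b-a)>0}j^{-4}\Phi\Big(\frac1j,\frac{Y_b-Y_a}{b-a}\Big).$$
It suffices to show that all such families are moderate. Indeed, $S_a-S_{a-1}$ is a difference of two of them, so $S_i-S_0$ is then moderate by summation. Also $\sum_iS_i=\sum_aZ_a^+$ is moderate, and hence so is $S_0$. Since $S$ is bounded, Lemma 7 makes it tame.

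By Lemmas 6 and 7, $(Y_{zN\pm m}-Y_{zN})/m$ is tame in $(1/m,m/N)$. The scalars $Y_{zN}/N$ are also tame. By translation and reflection, it is enough to consider $a=0$ and $a=\alpha\in[1,\frac23N]$. Put $\eta_b=Y_b/b$. Choose a smooth $\chi_0$ that equals $1$ on $[-\frac9{10},\frac9{10}]$ and is supported in $(-1,1)$. Split the sum using the weights $1-\chi_0(b/N)$ and $\chi_0(b/N)$.

*The part with weight $1-\chi_0$.* Here $j\ge N/5$. Write $b=b_0+kn$ with $0\le b_0<n$, and sum over $k$ first. The result is a smooth function of
$$1/N,\quad a/N,\quad b_0/N,\quad Y_a/N,\quad Y_{b_0}/N,\quad Y_n/N,$$
because the terms and all their derivatives are $O(\langle k\rangle^{-4})$. For $b_0=z'N\pm m$, these quantities are tame in $(1/m,m/N,h,x)$, with $h,x$ omitted if $a=0$. A partition of unity and Lemma 6(a), with $\delta=1/N$, perform the sum over $b_0$. The marked $b_0$ give finitely many tame terms.

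*The part with weight $\chi_0$.* If $a=0$, the difference quotient is $\eta_b$, and Lemma 6(a) applies directly. Let $a=\alpha$. The term $b=0$ is tame. For the other terms put $\sigma=b/\alpha$, so that
$$\frac1j=\frac h{|\sigma-1|},\qquad\frac{Y_b-Y_a}{b-a}=\frac{\sigma\eta_b-\eta_a}{\sigma-1}.\tag{10}$$
Use a smooth partition of unity in $\sigma$ for the following three regions.

(i) *$|\sigma|\le3$ and $|\sigma-1|\ge\frac14$.* Put $m=|b|$. Then $|\sigma|=hm$, $h=(1/m)(hm)$ and $m/N=(hm)x$. By (10), the summand is tame in $(1/m,hm,x)$. Apply Lemma 6(a) with $\delta=h$.

(ii) *$|\sigma-1|\le\frac13$.* Put $b=\alpha\pm m$. A representation of $\eta$ with $G\in C^K$ extends $Y$ to real arguments, by $Y(\xi)=\xi\,G(\tau(1/\xi,\xi/N))$. Then $Y'(\xi)=G_1(\tau(1/\xi,\xi/N))$ with $G_1\in C^{K-1}$, after enlarging the list $\tau$. Therefore
$$\frac{Y_b-Y_a}{b-a}=\int_0^1G_1\Big(\tau\Big(\frac h{1\pm\vartheta hm},\,x(1\pm\vartheta hm)\Big)\Big)\,d\vartheta .$$
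Since $K$ is arbitrary, this is tame in $(1/m,hm,x)$. Apply Lemma 6(a) with $\delta=h$.

(iii) *$|\sigma|\ge2$.* Write $|b|=k\alpha+l$ with $k\ge1$ and $1\le l\le\alpha$. Then
$$\frac1{|\sigma|}=\frac{1/k}{1+hl/k},\qquad\frac1{|b|}=\frac h{|\sigma|},\qquad\frac{|b|}N=xk\Big(1+\frac{hl}k\Big),\qquad x=\frac1k\cdot xk.$$
By (10), the summand is tame in $(1/k,xk,h,hl)$. It vanishes for $xk\ge1$. Sum over $k$ by Lemma 6(a), with $\delta=x$. The result is moderate in $(x,h,hl)$, hence in $(1/l,hl,x)$. Now sum over $l$ by Lemma 6(b), with $\delta=h$. ∎

Consequently, if $v$ is tame, then $T(v)$ and $\varepsilon U(v)$ are tame. Applying the proposition to $(v,\varepsilon g)$, and then Lemma 7, shows that $\mathcal L(v)g\in\mathcal A$ for every $g\in\mathcal A$.

### Sequences on the cell chain

Let $\mathcal B$ be the class of sequences $u$ for which $u_{\pm\alpha}$ is log-smooth in $1/\alpha$. Equivalently, $u$ has complete asymptotic expansions
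$$u_{\pm\alpha}\sim\sum_{k\ge0}\alpha^{-k}\,\pi_k^\pm(\log\alpha)$$
with polynomials $\pi_k^\pm$. One direction is Taylor's theorem. For the other, interpolate a remainder $O(\alpha^{-2K-2})$ by a $C^K$ function of $h$, using disjoint bumps of width comparable to $\alpha^{-2}$. Bounded elements of $\mathcal B$ are tame.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ near $0$ and supported in $(-\frac13,\frac13)$. Let $I_zu$ be the family that equals $\chi(i/N)u_i$ at the sites $zN+i$ mod $n$ with $|i|<N/3$, and is zero elsewhere. Then $I_z$ maps $\mathcal B$ to $\mathcal A$.

Conversely, let $g\in\mathcal A$. Setting $x=0$ in its coefficients gives finitely many $g_\nu^z\in\mathcal B$ with
$$g_{zN+i}=\sum_\nu g_\nu^z(i)\log^\nu N+\tilde O(\langle i\rangle/N),\qquad|i|\le N/2.\tag{11}$$
These sequences are determined by the asymptotics at fixed $i$, so they do not depend on the representation of $g$. Differentiating a representation also gives
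$$g_{i+1}-g_i=\tilde O(1/d_i).\tag{12}$$

By (11), if $g\in\mathcal A$ and $g_{zN+i}$ converges for each $i$, the limit lies in $\mathcal B$. Apply this to $T(I_zw)$ and $\mathcal L(I_zw)I_zu$. For a tame sequence $w$ and $u\in\mathcal B$, we obtain
$$T^z(w)\in\mathcal B,\qquad\mathcal L^z(w)u\in\mathcal B.\tag{13}$$

## 6. The far field of a core

**Proposition 9.** *Let $r$ minimise $\mathcal E_z$. Put $w=F^z+r$ and $\mathcal L_z=\mathcal L^z(w)$.*

*(a) $w$ is tame.*

*(b) Under (H5), for each $g\in\mathcal B$ there is $u\in\mathcal B$ with $\mathcal L_zu=g$ and $u-\theta^zg=O(\langle i\rangle^{-1/2})$.*

*Proof.* We treat two cases together. In the first, $S=T^z$ and $u=w$. In the second, which is used only after (a) is proved, $S=\mathcal L_z$. In both cases
$$S(u)_i=\sum_{a\le i<b}j^{-5}\Phi(1/j,w_{ab},u_{ab})$$
for a suitable $\Phi$. The argument $w_{ab}$ is absent in the first case.

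**Claim.** *Suppose that $S(u)\in\mathcal B$ and $u=u^0+e$, where $u^0$ is tame and $e=O(\langle i\rangle^{-k})$ with $k\in\{\frac32,\frac52,\dots\}$. Then such a decomposition exists with $k+1$ in place of $k$.*

Change $u^0$ at one site so that $\sum e_i=0$. Then $E_a=\sum_{i<a}e_i$ is $O(\langle a\rangle^{1-k})$, and $e_{ab}=(E_b-E_a)/j$. By (13), $S(u)-S(u^0)\in\mathcal B$. We study this difference as $i\to+\infty$; the other side is symmetric. Call a bond covering $i$ *short* if $a\ge b/2$, and *long* otherwise.

*Long bonds.* We have $\sum_{b>i}\sum_{a<b/2}j^{-6}=O(i^{-4})$. So we may replace $E_b$ by $0$ at a total cost $O(i^{-3-k})$. At the same cost we may then add or remove terms with $a<b/2$ and $|a|\ge i/2$. The long bonds therefore contribute $\sum_{b>i}\Delta_b+O(i^{-3-k})$, where
$$\Delta_b=\sum_{|a|<b/2}j^{-5}\Big[\Phi\big(\tfrac1j,w_{ab},u^0_{ab}-\tfrac{E_a}j\big)-\Phi\big(\tfrac1j,w_{ab},u^0_{ab}\big)\Big].$$
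Let $Y$ be the primitive, with $Y_0=0$, of $u^0$ in the first case and of $(w,u^0)$ in the second. By the Euler–Maclaurin formula, $Y_b/b$ is tame in $1/b$. Since $j=b(1-a/b)$, each summand has the form
$$b^{-6}E_a\,\Psi(1/b,\,Y_b/b,\,X_a/b),\qquad X_a=(a,Y_a,E_a)=O(\langle a\rangle).$$
Here $\Psi$ is smooth, and is the same function for all $a\ne0$.

Put $D=k-\frac32$, and replace $\Psi$ by its Taylor polynomial of degree less than $D$ in $X_a/b$. The error is at most
$$Cb^{-6-D}\sum_{|a|<b/2}\langle a\rangle^{-1/2}=O(b^{-4-k}).$$
For $|\nu|<D$ the moments $\sum_aE_aX_a^\nu$ converge, and extending their sums to all of $\mathbb Z$ again costs $O(b^{-4-k})$. Thus $\Delta_b$ is $b^{-6}$ times a tame quantity, plus $O(b^{-4-k})$. By Euler–Maclaurin, the long bonds contribute an element of $\mathcal B$ plus $O(i^{-3-k})$.

*Short bonds.* By the mean value formula they contribute $(Me)_i$, where $|M_{il}|\le C\langle i-l\rangle^{-4}$ and $M_{il}=0$ unless $i/2\le l\le2i$. All bonds with $j\le i/2$ are short. The strains at which $\phi_j''$ is evaluated are $F_0^z+O(i^{-3/2})$. Hence the row sums are $W''(F_0^z)+O(i^{-3/2})$. As in (4), the rows are uniformly diagonally dominant for large $i$.

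*Conclusion of the claim.* We have shown that $Me$ is an element of $\mathcal B$ plus $O(i^{-3-k})$. It is also $O(i^{-k})$. Since $k$ is a half-integer, there is a polynomial $\pi$ with
$$(Me)_i=i^{-k-1/2}\pi(\log i)+O(i^{-k-1}).$$
For $i\ge1$ put $e_i'=e_i-i^{-k-1/2}\pi(\log i)/W''(F_0^z)$. Then $Me'=O(i^{-k-1})$. The weight $\omega_i=i^{-k-1}$ satisfies $\sum_l|M_{il}||\omega_l/\omega_i-1|=O(1/i)$. So Lemma 4(a) gives $e'=O(i^{-k-1})$. This proves the claim.

(a) We have $T^z(w)=s^z\in\mathcal B$, and $r=O(\langle i\rangle^{-5/2})$ by Proposition 5. Start from $u^0=F^z$ and iterate the claim.

(b) Suppose $g\in\mathcal B$ is $O(\langle i\rangle^{\gamma})$, with $\gamma=\pm\frac12$. Its increments are then $O(\langle i\rangle^{\gamma-1})$. The row sums of $\mathcal L_z$ are $1/\theta_i^z+O(\langle i\rangle^{-5/2})$. Splitting the sum over $l$ at $|l-i|=|i|/2$ gives
$$g-\mathcal L_z(\theta^zg)=O(\langle i\rangle^{\gamma-1}).$$
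This sequence lies in $\mathcal B$ by (13).

For arbitrary $g\in\mathcal B$, put $g_1=g-\mathcal L_z(\theta^zg)$ and $g_2=g_1-\mathcal L_z(\theta^zg_1)$. Then $g_1=O(\langle i\rangle^{-1/2})$ and $g_2=O(\langle i\rangle^{-3/2})$. By (H5), $u'=\mathcal L_z^{-1}g_2$ exists in $\ell^2$. By Lemma 4(b) it is $O(\langle i\rangle^{-3/2})$. Iterating the claim from $u^0=0$ shows that $u'\in\mathcal B$. Take $u=\theta^z(g+g_1)+u'$. ∎

## 7. Proof of Theorem 2

Fix $\mathbf r\in\mathcal M$. The family $v^0=F+\sum_zI_zr^z$ is tame by Proposition 9. Put $\mathcal L=\mathcal L(v^0)$.

**Step 1: an approximate inverse.** *For each $g\in\mathcal A$ there is $w\in\mathcal A$ with*
$$\|\mathcal Lw-g\|_\infty\to0,\qquad\varepsilon\sum_i(w_i-\theta_ig_i)\to0.$$

Take $g_\nu^z$ from (11), and solve $\mathcal L_zu_\nu^z=g_\nu^z$ by Proposition 9(b). Put
$$w=\theta g+\sum_{z,\nu}\log^\nu N\;I_z(u_\nu^z-\theta^zg_\nu^z).$$
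Then $w\in\mathcal A$ and $w_i-\theta_ig_i=\tilde O(d_i^{-1/2})$. This gives the second limit.

The row sums of $\mathcal L$ are $1/\theta_i+O(1/d_i)$. With (12) for $w$, this gives $(\mathcal Lw-g)_i=\tilde O(d_i^{-1/2})$. That suffices where $d_i\ge\sqrt N$.

For $|l|\le2\sqrt N$, (11) gives $w_{zN+l}=\sum_\nu u_\nu^z(l)\log^\nu N+\tilde O(N^{-1/2})$. For $|i|\le\sqrt N$, row $zN+i$ of $\mathcal L$ differs from the translated row $i$ of $\mathcal L_z$ by $O(N^{-1/2})$ in $\ell^1$. The columns with $|l|>2\sqrt N$ contribute $\tilde O(N^{-3/2})$. Hence $(\mathcal Lw-g)_{zN+i}=\tilde O(N^{-1/2})$. This proves the first limit.

**Step 2: approximate solutions.** We show by induction on $k\ge1$ that there are a tame $v\in v^0+\varepsilon\mathcal A$ and a moderate scalar $\lambda$ with
$$T(v)-s^\varepsilon-\lambda=\varepsilon^kg,\qquad\varepsilon\sum v_i-L=\varepsilon^k\gamma,\qquad g,\gamma\in\mathcal A.\tag{14}$$
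The left sides are moderate by Proposition 8. By Lemma 7, it suffices to make them $o(\varepsilon^{k-1})$.

For $k=1$ take $v=v^0$ and $\lambda=0$. At a fixed distance from a marked atom, the first residual tends to $T^z(F^z+r^z)-s^z=0$. It also tends to $0$ as $d_i\to\infty$. So it is uniformly $o(1)$, as is the second.

Given (14), put $\mu=(\varepsilon\sum\theta_ig_i-\gamma)/\kappa$, a scalar in $\mathcal A$. Let $w$ be given by Step 1 for the right side $\mu-g$. Then $\mathcal Lw=\mu-g+o(1)$ and $\varepsilon\sum w_i=-\gamma+o(1)$. Moreover
$$T(v+\varepsilon^kw)=T(v)+\varepsilon^k\mathcal Lw+\tilde O(\varepsilon^{k+1}).$$
So the pair $(v+\varepsilon^kw,\lambda+\varepsilon^k\mu)$ has residuals $o(\varepsilon^k)$. This completes the induction.

Subtracting $\varepsilon^k\gamma$ from $v$ in (14) gives an admissible tame family $v^{\mathbf r,k}$. It satisfies $T(v^{\mathbf r,k})-s^\varepsilon=\text{const}+\tilde O(\varepsilon^k)$. Its energy is a tame scalar, and so has a complete expansion in the scales $\varepsilon^l\log^m\varepsilon$.

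**Step 3: comparison with global minimisers.** First we show that $\mathcal L(v)\ge c>0$ on periodic sequences whenever $\|v-v^0\|_\infty=o(1)$. We use IMS localisation.

Choose periodic cutoffs with $\chi_\infty^2+\sum_z\chi_z^2=1$ and Lipschitz constants $O(N^{-1/2})$. Let $\chi_z$ be supported within $2\sqrt N$ of $zN$ mod $n$, and let $\chi_\infty$ vanish within $\sqrt N$ of $N\mathbb Z$. Then
$$\langle\mathcal L(v)u,u\rangle=\sum_\nu\langle\mathcal L(v)\chi_\nu u,\chi_\nu u\rangle+\frac12\sum_{i,l,\nu}\mathcal L(v)_{il}\big(\chi_\nu(i)-\chi_\nu(l)\big)^2u_iu_l.$$
The last term is $O(1/N)\|u\|_2^2$. The term $\nu=\infty$ is coercive by (4). On the support of $\chi_z$, the form differs from that of $\mathcal L_z$ by $o(1)$ in norm, so it is coercive by (H5).

Now let $\mathcal M^*\subset\mathcal M$ be the set of limits of minimisers, as in Proposition 5. The uniform bounds there show that its closure in $\ell^2$ is a compact subset of $\mathcal M$. By (H5), the points of $\mathcal M$ are isolated. Hence $\mathcal M^*$ is finite.

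By (5), every minimiser $v$ is within $o(1)$ in the supremum norm of $v^{\mathbf r,k}$, for some $\mathbf r\in\mathcal M^*$ that may depend on $N$. Test the difference of their equations with $v-v^{\mathbf r,k}$, which has sum zero. Coercivity gives
$$\|v-v^{\mathbf r,k}\|_2=\tilde O(\varepsilon^{k-1/2}).$$
All the $v^{\mathbf r,k}$ are admissible, so
$$m_\varepsilon=\min_{\mathbf r\in\mathcal M^*}\mathcal F^\varepsilon(v^{\mathbf r,k})+O(\varepsilon^{k-1}).$$
Among finitely many finite linear combinations of the $\varepsilon^l\log^m\varepsilon$, one is smallest for all small $\varepsilon$. Since $k$ is arbitrary and asymptotic coefficients are unique, $m_\varepsilon$ has a complete expansion. Theorem 1 identifies its terms through order $\varepsilon^2$.

**Step 4: finite range.** Call a family *regular* if, for every $K$, it equals
$$\sum_{k<K}\varepsilon^k\Big(g_k(x_i)+\sum_z(I_z\rho_k^z)_i\Big)+O(\varepsilon^K),$$
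with $g_k\in C^\infty[0,1]$ and rapidly decreasing sequences $\rho_k^z$.

By Taylor's theorem, regular families are closed under shifts, products and smooth functions. Here one expands $g_k$ on each side of $z/q$ wherever it meets a rapidly decreasing factor. A shift across $i=0$ only adds a finitely supported term at each order. So for finite range, $T$ and the energy per site preserve regularity.

By Euler–Maclaurin, $s^\varepsilon$ is regular, and the mean of a regular family has an expansion in pure powers of $\varepsilon$. A regular family that is $o(\varepsilon^{k-1})$ is $\varepsilon^k$ times a regular family.

Since $p$ is now arbitrary, Proposition 5 shows that $r^z$ decreases rapidly. Thus $v^0$ is regular. If $g$ is regular in Step 1, only $\nu=0$ occurs, and $g_0^z$ is constant on each side up to a rapidly decreasing sequence. Then $\mathcal L_z(u_0^z-\theta^zg_0^z)$ decreases rapidly. By Lemma 4(b), so does $u_0^z-\theta^zg_0^z$. Hence $w$ is regular.

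All families in Step 2 are therefore regular, and no logarithms occur. ∎

## 8. Proof of Theorem 3

### (a) The confined model

Hudson assumes that $f$ and the potentials are $C^2$, with the following properties:

- The host and impurity potentials $\phi_1,\psi_1$ blow up at $0$, and $\phi_1'',\psi_1'',W''\ge l>0$.
- Each of $\phi_2,\psi_2$ is concave and is bounded below by both $-\alpha_0\phi_1-C$ and $-\alpha_0\psi_1-C$, for some $\alpha_0\in(0,1)$.

Hypothesis (H1) is immediate. The map $W':(0,\infty)\to\mathbb R$ is a $C^1$ diffeomorphism, which gives (H2).

As in [1], concavity gives $U(v)\ge\sum W_i(v_i)$, where
$$W_i=\phi_{i,i+1}+\tfrac12\phi_{i-1,i+1}+\tfrac12\phi_{i,i+2}\ge(1-\alpha_0)\phi_{i,i+1}-C.$$
The functions $W_i(t)-W(F_i)-s_i(t-F_i)$ are uniformly bounded below, and tend uniformly to $+\infty$ as $t\to0$ or $t\to\infty$. For all but four $i$ per period, $W_i=W$ and the function is at least $\frac l2(t-F_i)^2$. This proves (H3).

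Expanding the definitions gives $\mathcal E_1=\tilde E_\infty$. In $\mathcal E_0$, all terms $B$ and $J_{ab}$ are nonnegative. So $\mathcal E_0(r)=0$ exactly when $r=0$ and
$$\phi_2\big(\tfrac12(F(0)+F(1))\big)=\tfrac12\phi_2(F(0))+\tfrac12\phi_2(F(1)).$$
The minimum is attained, and $W'(F(1))-W'(F(0))=\int f$. This proves (a).

Thus the first-order formula in [1] is correct for loads of mean zero. For other loads the pinned atom carries a reaction force, the strain jumps there, and $\min\mathcal E_0$ must be added.

### (b) The Lennard-Jones chain

Here (H1) holds with $p=6$, and (H4) holds when $f$ is smooth. The function $W(t)=\zeta(12)t^{-12}-2\zeta(6)t^{-6}$ has $W''>0$ on $(0,t_0]$ and increases on $[t_0,\infty)$. The host potential $V(t)=t^{-12}-2t^{-6}$ is convex below $t_1=(13/7)^{1/6}$ and concave above it. Since $2F>t_1$, (H2) holds. Also $-420<W'(\frac34)\le s\le-c<0$.

*Proof of (H3).* Let $\underline V$ equal $V$ on $[t_1,\infty)$, and equal the tangent line at $t_1$ on $(0,t_1)$. It is concave, and
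$$-2t^{-6}\le\underline V\le\min(V,0).$$
The lower bound holds on $(0,t_1)$ because $\underline V+2t^{-6}$ is decreasing there.

Put $\underline W(t)=V(t)+\sum_{j\ge2}\underline V(jt)$. Then $\underline W=W$ on $[t_1/2,\infty)$, and $\underline W\ge t^{-12}-2\zeta(6)t^{-6}$ everywhere.

The tangent to $W$ at $F_i$ lies strictly below $\underline W$ except at $F_i$. On $[t_1/2,\infty)$ this follows from the shape of $W$ and $s_i<0$. On $(0,t_1/2]$ we have $t^{-6}>34$, so $\underline W>1000$. There the tangent is at most $W(F_i)-F_is_i\le13\zeta(12)(4/3)^{12}<420$.

The gap is quadratic near $F_i$, of order $t^{-12}$ at $0$, and linear at infinity. By compactness,
$$\underline W(t)-W(F_i)-s_i(t-F_i)\ge c\big[(t^{-6}-F_i^{-6})^2+\log^2(t/F_i)\big].\tag{15}$$

For $j\ge2$, a host bond has the concave minorant $\underline V(jt)$. Any other bond has the concave minorant $\underline V(jt)-C(jt)^{-6}$. Jensen's inequality gives
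$$U(v)\ge\sum_i\Big[\phi_{i,i+1}(v_i)+\sum_{j\ge2}\underline V(jv_i)-Cd_i^{-6}v_i^{-6}\Big].$$
Where $\phi_{i,i+1}=V$, absorb the last term into (15) by Young's inequality, at a summable cost $O(d_i^{-6})$. There are at most $2q$ other sites. At each of them the bracket is at least $Av_i^{-12}-Cv_i^{-6}$, and $-s_iv_i\ge cv_i$. Altogether,
$$\mathcal H(v)\ge c\sum_i\log^2(v_i/F_i)-C.$$

*Proof of (H5).* We bound the spacings and then use the dominance of the nearest-neighbour terms, as in [5]. Write $\phi_{ab}(t)=V_{ab}(jt)$. If $r$ minimises $\mathcal E_z$, then $w=F^z+r$ satisfies
$$\sum_{a\le i<b}V_{ab}'(jw_{ab})=s_i^z\in(-420,0).\tag{16}$$
Suppose $\mu=\inf w_i\le0.72$. The infimum is attained, since the limits of $w$ are at least $\frac34$. At a site where it is attained, (16) gives
$$9.6\,\mu^{-13}-15\zeta(6)\mu^{-7}<420.$$
But the left side exceeds $500$ for $\mu\le0.72$. Hence $w_i>0.72$ for all $i$.

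Every bond with $j\ge2$ therefore has length greater than $1.44$, so $V_{ab}'>0$ for it. By (16), $V_{i,i+1}'(w_i)<0$. This means $w_i^6<A/A'\le25/16$, and so
$$V_{i,i+1}''(w_i)=w_i^{-8}(156Aw_i^{-6}-84A')>72A'w_i^{-8}>31.$$
For $j\ge2$ we have $V_{ab}''(jw_{ab})\ge-105(0.72j)^{-8}$. By the Cauchy–Schwarz inequality,
$$\langle\mathcal L^z(w)u,u\rangle=\sum_{a<b}V_{ab}''(jw_{ab})\Big(\sum_{a\le i<b}u_i\Big)^2\ge\Big(31-\frac{105(\zeta(6)-1)}{0.72^8}\Big)\|u\|_2^2\ge4\|u\|_2^2.$$
This proves (H5). ∎

## 9. Sharpness of Theorem 2

In both examples $q=1$, $L=2$, and $\phi_j=0$ for $j\ge2$. The potential $\phi_1$ is smooth and convex, blows up at $0$, and equals $\frac12(t-2)^2$ for $t\ge\frac12$. Hypotheses (H1)–(H4) are immediate in each case.

**Nondegeneracy cannot be dropped.** Take $f=0$ and nearest-neighbour interactions only. Give the two bonds of the impurity a smooth convex potential that blows up at $0$ and equals $\frac14(t-1)^4$ for $t\ge\frac12$. By convexity and symmetry,
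$$m_\varepsilon=\varepsilon\min_\xi\Big(\frac{\xi^4}2+\frac{2(1-\xi)^2}{n-2}\Big)=2\varepsilon^2-3\cdot2^{1/3}\varepsilon^{7/3}+o(\varepsilon^{7/3}).$$
So without (H5), the expansion in integer powers can stop at the order reached in Theorem 1.

**Logarithms do occur.** Take $f=4x^3$, so that $s=x^4-\frac15$. Let each impurity at an end of a bond add $\eta j^{-4}t$ to its potential, with $|\eta|$ small. Then
$$U=\sum\phi_1(v_i)+\eta\sum\rho_iv_i,$$
where $\rho$ is the $n$-periodisation of
$$\varrho_i=\varrho_{-1-i}=\sum_{j>i}j^{-5}=\tfrac14(i+\tfrac12)^{-4}+O(\langle i\rangle^{-6}),\qquad i\ge0.$$
The minimisers lie in the quadratic range of $\phi_1$, so (H5) holds. Let $\overline{s^\varepsilon}$ be the mean of $s^\varepsilon$. Solving the quadratic problem gives
$$m_\varepsilon(\eta)-m_\varepsilon(-\eta)=2\eta\varepsilon\sum_i\rho_i\big(2+s_i^\varepsilon-\overline{s^\varepsilon}\big).$$
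Here $s_i^\varepsilon-\overline{s^\varepsilon}=s(x_i)+\varepsilon^2s_2(x_i)+O(\varepsilon^3)$ for a polynomial $s_2$.

Up to $O(\varepsilon^3)$, the sum $\sum_{0\le i<n}\varrho_ix_i^k$ is a constant multiple of $\varepsilon^k$ for $k\le2$. It equals $-\frac14\varepsilon^3\log\varepsilon$ for $k=3$, and $0$ for $k\ge4$, with the same error. The terms $\varrho_i$ with $i\ge n$ contribute $O(\varepsilon^3)$. The cubic coefficient of $s(x)+s(1-x)$ is $-4$. Therefore
$$m_\varepsilon(\eta)-m_\varepsilon(-\eta)=(\text{a cubic polynomial in }\varepsilon)+2\eta\,\varepsilon^4\log\varepsilon+O(\varepsilon^4).$$
So $\Pi_4$ is nonconstant for at least one of the two signs of $\eta\ne0$.
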